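\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amssymb}
\usepackage[centering]{geometry}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{exm}[defn]{Example}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}

\def\Hom{\operatorname{Hom}}
\def\RHom{\operatorname{RHom}}
\def\Ext{\operatorname{Ext}}
\def\Perf{\operatorname{Perf}}
\def\Cone{\operatorname{Cone}}
\def\Gl{\operatorname{Gl}}
\def\Id{\operatorname{Id}}
\def\colim{\operatorname{colim}}
\def\Mod{\mbox{-}{\rm Mod}}
\def\StMod{\mbox{-}\underline{\rm Mod}}
\def\D{{\rm D}}
\def\C{\mathcal C}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}

\begin{document}

\title[Homotopy categories on Morita algebras]{Homotopy categories of abelian model structures\\ on Morita algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

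\begin{abstract}
Let $k$ be a field of finite transcendence degree over $\mathbb Q$. We determine which compactly generated triangulated categories with a countable subcategory of compact objects are homotopy categories of projective or injective models over finite-dimensional $k$-algebras. They are the derived categories of the dg categories whose diagonal bimodule is finitely built from one external product of modules. Each of them occurs over a self-injective Morita algebra $\left(\begin{smallmatrix}A&N\\ M&B\end{smallmatrix}\right)$ with $M\otimes_AN=0=N\otimes_BM$. The same condition characterizes the countable dg categories which admit a smooth categorical resolution. In particular, over any field of characteristic zero, the derived category of every variety, every finite-dimensional algebra, and every smooth proper dg algebra is a localizing subcategory of the stable module category of a finite-dimensional self-injective algebra. The hypothesis on the transcendence degree cannot be removed from the characterization.

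\vskip5pt
\noindent Key words: Morita ring, cotorsion pair, Hovey triple, Quillen's homotopy category, stable module category, categorical resolution
\end{abstract}
\maketitle

\section{\bf Introduction}

The aim of this paper is to find the triangulated categories which arise from abelian model structures over finite-dimensional algebras.

\vskip5pt

By M. Hovey [H], such a model structure amounts to two complete cotorsion pairs tied together by a thick class. P. Zhang, J. Cui and S. Rong [ZCR] construct many of them over Morita rings $\Lambda=\left(\begin{smallmatrix}A&N\\ M&B\end{smallmatrix}\right)$ which are Artin algebras with $M\otimes_AN=0=N\otimes_BM$. They pay particular attention to those coming from generalized projective or injective cotorsion pairs. The homotopy categories they obtain are ${\rm Ho}(A)$, ${\rm Ho}(B)$ and ${\rm Ho}(A)\oplus{\rm Ho}(B)$. So the model structures are new, while their homotopy categories are inherited from the corners. One is led to ask which homotopy categories are possible at all.

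\vskip5pt

We answer this for the triples coming from generalized projective or injective cotorsion pairs, when the homotopy category is compactly generated with countable compact part, and the field has finite transcendence degree over $\Q$. There is exactly one obstruction, and the Morita rings of [ZCR] already realize everything that is possible. Positive characteristic is not treated, and the obstruction is not proved for arbitrary Hovey triples.

\vskip5pt

The sections are the following.

\vskip5pt

1. \ Introduction

2. \ Preliminaries

3. \ Finite diagonals

4. \ Gluing along countable bimodules

5. \ Embeddings and categorical resolutions

6. \ Abelian model structures on Morita algebras

7. \ Realizations

\subsection{Finite diagonals}
Throughout, $k$ is a field of characteristic zero. A dg category $R$ is {\it countable} if it has countably many objects and its morphism complexes have cohomology of countable dimension. It has {\it a finite diagonal} if the bimodule $R$ lies in the thick subcategory of $\D(R\otimes R^{\rm op})$ generated by $U\otimes_kV$, for some left module $U$ and right module $V$. Nothing is assumed on the size of $U$ and $V$. For example, a smooth dg algebra has a finite diagonal, with $U=V=R$.

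\subsection{Homotopy categories}
The {\it core} of a Hovey triple $(\C,\mathcal F,\mathcal W)$ is $\C\cap\mathcal F\cap\mathcal W$. The hereditary triples whose core is the class of projective modules are those induced by compatible generalized projective cotorsion pairs. They include all projective models. Dually for injective modules.

\begin{thm}\label{in1} {\rm (Theorem \ref{main})} \
Assume that ${\rm tr.deg}(k/\Q)<\infty$. Let $\mathcal T$ be a compactly generated $k$-linear triangulated category whose compact objects form, up to equivalence, a countable category. The following are equivalent.

$(1)$ \ $\mathcal T$ is the homotopy category of a hereditary Hovey triple over a finite-dimensional algebra, whose core is the class of projective modules or the class of injective modules.

$(2)$ \ $\mathcal T$ is the homotopy category of a cofibrantly generated projective model over a finite-dimensional self-injective Morita algebra with $M\otimes_AN=0=N\otimes_BM$.

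$(3)$ \ $\mathcal T$ is equivalent to a localizing subcategory of the derived category of a finite-dimensional algebra of finite global dimension.

$(4)$ \ $\mathcal T\cong\D(R)$ for a countable dg category $R$ with a finite diagonal.
\end{thm}

\subsection{Embeddings and categorical resolutions}
The main step is an embedding theorem for dg categories. A {\it good embedding} is a finite composite of fully faithful coproduct-preserving functors, each having a coproduct-preserving left or right adjoint.

\begin{thm}\label{in2} {\rm (Theorem \ref{embed})} \
Assume that ${\rm tr.deg}(k/\Q)<\infty$. For a countable dg category $R$ the following are equivalent.

$(1)$ \ $R$ has a finite diagonal.

$(2)$ \ There is a good embedding $\D(R)\to\D(T)$, with $T$ a finite-dimensional algebra of finite global dimension.

$(3)$ \ There is a fully faithful dg functor $\Perf R\to\Perf S$, with $S$ a smooth dg algebra.
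\end{thm}

We stress that $R$ need not be finitely, or even recursively, presented.

\subsection{Realizations}

\begin{cor}\label{in3} {\rm (Corollary \ref{real})} \
Let $k$ be any field of characteristic zero. Conditions $(2)$ and $(3)$ of Theorem {\rm\ref{in1}} hold for the derived category of every separated $k$-scheme of finite type, of every finite-dimensional algebra, and of every smooth proper dg algebra.
\end{cor}

In the other direction, the derived category of the field $k(x_1,x_2,\dots)$ does not occur (Example \ref{field}), and the implication $(4)\Rightarrow(1)$ fails whenever ${\rm tr.deg}(k/\Q)=\infty$ (Example \ref{trdeg}).

\subsection{Earlier work}
Having a finite diagonal is a version, for large modules, of finiteness of the dimension of the diagonal of M. Ballard and D. Favero [BF]. Embeddings as in Theorem \ref{in2}(3) were constructed for schemes by V. A. Lunts [L] and by A. Kuznetsov and Lunts [KL], and for finite-dimensional algebras by D. Orlov [O]. We use the gluing of [KL] and [O].

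A. Neeman, A. Ranicki and A. Schofield [NRS] showed that every finitely presented algebra is Morita equivalent to a universal localization of a finite-dimensional algebra. In general this gives no embedding of derived categories. A. I. Efimov [E] disproved Kontsevich's conjecture that every homotopically finitely presented dg category has a smooth categorical compactification. Theorem \ref{in2} shows that a finite-dimensional algebra does suffice if one may pass to subcategories as well as to quotients.

The proof uses four classical ideas: the ghost lemma [Ch], Kashiwara's lemma for the Weyl algebra, the Breen--Deligne resolution [Sc], and the use of an automorphism of infinite order to remove self-extensions, which goes back to R. Schulz [Sz].

\section{\bf Preliminaries}

\subsection{Notations}
Modules are left modules, and $\otimes$ means $\otimes_k$. A {\it finite algebra} is a finite-dimensional algebra of finite global dimension. Since $k$ is perfect, finite algebras are smooth, and are closed under tensor products and opposites. They are also closed under forming triangular matrix algebras with finite-dimensional bimodules. For a small category $J$ we write $\D(J)=\D(kJ)$. For a functor $p$ between small categories, $p^*$ is the restriction and $p_!$ its derived left adjoint.

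For a class $\mathcal X$ in a triangulated category, $\langle\mathcal X\rangle_n$ consists of the direct summands of objects built by extensions from $n$ finite sums of shifts of objects of $\mathcal X$. We use the ghost lemma and its dual [Ch]: if $n$ composable maps are each annihilated by $\Hom^*(\mathcal X,-)$, then their composite is annihilated by $\Hom^*(\langle\mathcal X\rangle_n,-)$.

\subsection{Hovey triples}\label{hovey}
A triple $(\C,\mathcal F,\mathcal W)$ in $\Lambda\Mod$ is a {\it Hovey triple} if $\mathcal W$ is thick, and $(\C\cap\mathcal W,\mathcal F)$ and $(\C,\mathcal F\cap\mathcal W)$ are complete cotorsion pairs. If both pairs are hereditary, then $\C\cap\mathcal F$ is a Frobenius category whose projective-injective objects form the core. Its stable category is Quillen's homotopy category ([Bec], [Gil]).

A complete cotorsion pair $(\C,\mathcal W)$ is {\it generalized projective} if $\mathcal W$ is thick and $\C\cap\mathcal W$ is the class of projective modules. Then $(\C,\Lambda\Mod,\mathcal W)$ is a hereditary Hovey triple, called a {\it projective model}. It is cofibrantly generated if $\mathcal W=\mathcal S^\perp$ for a set $\mathcal S$. See [ZCR, Section 7].

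\subsection{Derived categories and functors}
In Sections 2--5, derived categories $\D(R)$ of small dg categories carry their dg enhancements. A {\it functor} between them always means the derived tensor product with a bimodule. Equivalently, it is a coproduct-preserving dg functor ([To1]). Natural transformations are maps in the derived category of bimodules, and adjunctions are taken in this sense. Thus a functor has a right adjoint if and only if it preserves compact objects. It has a left adjoint if and only if it preserves products.

Put $\D(R)\otimes\D(R')=\D(R\otimes R')$. The {\it transpose} $\Phi^t:\D(R'^{\rm op})\to\D(R^{\rm op})$ of $\Phi:\D(R)\to\D(R')$ is given by the same bimodule.

All dg categories $R$ in Sections 3--5 are countable, except possibly the smooth algebra in Theorem \ref{embed}(3). A module, bimodule or functor is {\it countable} if its cohomology has countable dimension. Countable functors are closed under composition. A functor between derived categories of finite algebras is {\it finite} if its bimodule has finite-dimensional total cohomology, that is, if it preserves compact objects.

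\subsection{Good embeddings}
An {\it elementary embedding} is a fully faithful functor which has a left or a right adjoint. A {\it good embedding} $G$ is a finite composite of elementary ones. The composite $\rho$ of the chosen adjoints satisfies $\rho G\cong\Id$, and is called the {\it retraction} of $G$. A category is {\it embeddable} if it has a good embedding into $\D(T)$ for a finite algebra $T$.

\begin{lem}\label{good}
$(1)$ \ A good embedding between derived categories of countable dg categories is countable, and so is its retraction.

$(2)$ \ Good embeddings are stable under tensor products and extensions of $k$.

$(3)$ \ The transpose of the retraction of a good embedding is a good embedding.
\end{lem}

\begin{proof}
It suffices to treat elementary embeddings. In (1) it is understood that the intermediate categories are countable too. The left member $L$ of an adjoint pair preserves compact objects, so it is countable. The right member is given by the complexes $\RHom(La,b)$ with $a,b$ compact, so it is countable. This proves (1).

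The operations in (2) preserve adjunctions, and the invertibility of a unit or a counit. Transposition turns $G\dashv\rho$ with invertible unit into $\rho^t\dashv G^t$ with invertible unit. It turns $\rho\dashv G$ with invertible counit into $G^t\dashv\rho^t$ with invertible counit. This proves (3).
\end{proof}

\subsection{Gluing}
For a functor $\Phi:\C_1\to\C_2$, let $\Gl(\Phi)$ be the derived category of the triangular matrix dg category formed with the bimodule of $\Phi$ ([KL], [O]). Its objects are the triples $(x,z,\Phi x\to z)$ with $x\in\C_1$ and $z\in\C_2$. The morphism complex from $(x,z)$ to $(x',z')$ is the homotopy pullback of
$$\RHom(x,x')\longrightarrow\RHom(\Phi x,z')\longleftarrow\RHom(z,z').$$
Products and coproducts are computed componentwise. The objects $(x,\Phi x,1)$ and $(0,z,0)$, with $x$ and $z$ compact, are compact generators.

\begin{lem}\label{glue}
$(1)$ \ Let $G_i:\C_i\to\C_i'$ be good embeddings, and let $G_2\Phi\cong\Phi'G_1$. Then $(x,z)\mapsto(G_1x,G_2z)$ is a good embedding $\Gl(\Phi)\to\Gl(\Phi')$.

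$(2)$ \ If $\Psi:\D(T_1)\to\D(T_2)$ is a finite functor, then $\Gl(\Psi)$ is embeddable. The embedding has the form $(x,z)\mapsto(S\otimes x,z)$, with $S$ a bounded complex of finite-dimensional modules.
\end{lem}

\begin{proof}
(1) Factoring through $\Gl(G_2\Phi)$, we may assume that one $G_i$ is elementary and the other is the identity. The formula for morphism complexes shows that the functor is fully faithful. If $G_i$ preserves products, then so does the functor. If $G_i$ preserves compact objects, then the functor preserves the compact generators above.

(2) Represent $\Psi$ by a complex $\Psi^a\to\dots\to\Psi^b$ of finite-dimensional bimodules. Let $L$ be the finite algebra whose right modules are the complexes in degrees $a,\dots,b$. The complex $S=(Le_a\to\dots\to Le_b)$ is quasi-isomorphic to a shifted simple module, and $\RHom_L(S,S)=k$. Thus $x\mapsto S\otimes x$ is an elementary embedding $\D(T_1)\to\D(L\otimes T_1)$.

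Our complex is a finite-dim\-en\-sional $T_2$-$(L\otimes T_1)$-bimodule $\widetilde\Psi$, and $\Psi x\cong\widetilde\Psi\otimes^{\bf L}_{L\otimes T_1}(S\otimes x)$. By (1), $\Gl(\Psi)$ has a good embedding into the derived category of the finite algebra $\left(\begin{smallmatrix}L\otimes T_1&0\\ \widetilde\Psi&T_2\end{smallmatrix}\right)$.
\end{proof}

\subsection{The Weyl algebra}
Let $\Gamma$ be given by the quiver with vertices $0,1,2$, arrows $x,y,z:0\to1$ and $x',y',z':1\to2$, and relations
$$x'z=z'x,\qquad y'z=z'y,\qquad y'x-x'y=z'z.$$
It is a finite algebra. Let $\tau$ be its automorphism with $x\mapsto x+z$ and $x'\mapsto x'+z'$, fixing the other arrows.

Let $W=k\langle x,y\rangle/(yx-xy-1)$. A $W$-module $X$ gives a $\Gamma$-module $\iota X=(X,X,X)$, on which $z$ and $z'$ act as the identity. Put $\delta_n=W/W(x-n)$ and $\Delta_n=\iota\delta_n$ for $n\in\Z$. Let $\mathcal V=\prod_{\Z}\D(k)$ be the derived category of the discrete category $\Z$, and put
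$$K:\mathcal V\longrightarrow\D(\Gamma),\qquad (V_n)\longmapsto\bigoplus\nolimits_n\Delta_n\otimes V_n.$$
Write $\nu_T=\Hom_k(T,k)\otimes^{\bf L}_T-$ for a finite algebra $T$.

\begin{lem}\label{weyl}
$(1)$ \ $K$ is a good embedding.

$(2)$ \ $\tau^*\Delta_n\cong\Delta_{n+1}$, and $\nu_\Gamma\Delta_n\cong\Delta_n[2]$.

$(3)$ \ There is a finite-dimensional right $\Gamma$-module $\omega$ such that $\omega\otimes^{\bf L}_\Gamma K(V)\cong\bigoplus_nV_n$, naturally in $V$.
\end{lem}

\begin{proof}
The algebra $\Gamma$ is the Beilinson algebra of the homogenized Weyl algebra $H$, in which $z$ is central and $yx-xy=z^2$. By [KKO] (see also [MM]), the functor $F\mapsto({\rm R}\Gamma(F(i)))_{i=0,1,2}$ of derived global sections is an equivalence $\D({\rm QGr}\,H)\cong\D(\Gamma)$, and the Serre functor $\nu_\Gamma$ corresponds to $F\mapsto F(-3)[2]$.

Under this equivalence, $\iota$ is the direct image $X\mapsto X\otimes k[z^{\pm1}]$ from the affine part $z\neq0$. So $\iota$ is fully faithful and has a left adjoint. Also $\nu_\Gamma\iota X\cong\iota X[2]$, since the central element $z$ trivializes the twist.

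We have $\delta_m=k[y]$, with $x$ acting as $m-d/dy$. The operator $x-n$ on $\delta_m$ is bijective if $n\ne m$. If $n=m$, it is surjective with kernel $k$. Thus the $\delta_n$ are compact in $\D(W)$, and $\RHom_W(\delta_n,\delta_m)$ is $k$ for $n=m$ and zero otherwise. Hence they define an elementary embedding $\mathcal V\to\D(W)$. This gives (1) and (2).

For (3), let $\omega$ be the cokernel of the monomorphism $y:e_0\Gamma\to e_1\Gamma$. Then $\omega\otimes^{\bf L}_\Gamma\Delta_n=\Cone(y:k[y]\to k[y])\cong k$.
\end{proof}

\section{\bf Finite diagonals}

In this section $k$ is countable. We show that a finite diagonal is necessary. Let ${\rm K}({\rm Proj}\,\Lambda)$ be the homotopy category of complexes of projective $\Lambda$-modules.

\begin{thm}\label{nec}
Let $\Lambda$ be a finite-dimensional algebra, and $\mathcal T$ a full triangulated subcategory of ${\rm K}({\rm Proj}\,\Lambda)$. Assume that $\mathcal T$ is compactly generated, with a countable subcategory of compact objects. Then $\mathcal T\cong\D(R)$, where $R$ is countable and has a finite diagonal.
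\end{thm}

The coproducts of $\mathcal T$ are not required to agree with those of ${\rm K}({\rm Proj}\,\Lambda)$.

\subsection{Characterizations}
Let $\mathcal E$ be the class of countable coproducts of $R$-bimodules $Q\otimes P$, with $Q$ a perfect left module and $P$ a perfect right module. Let $\mathcal H$ be the class of bimodules $\Hom_k(V,V')$, with $V$ and $V'$ arbitrary right modules.

\begin{lem}\label{diag}
For a countable dg category $R$ the following are equivalent.

$(1)$ \ $R\in\langle\mathcal E\rangle_n$ for some $n$.

$(2)$ \ $R$ has a finite diagonal.

$(3)$ \ $\D(R\otimes R^{\rm op})=\langle\mathcal H\rangle_n$ for some $n$.
\end{lem}

\begin{proof}
$(1)\Rightarrow(2)$: The bimodule $\bigoplus(Q_i\otimes P_i)$ is a summand of $(\bigoplus Q_i)\otimes(\bigoplus P_i)$.

$(2)\Rightarrow(3)$: Let $R\in\langle U\otimes V\rangle_n$, and let $X$ be a bimodule. Then $X=\RHom_R(R,X)$ lies in $\langle\Hom_k(V,\RHom_R(U,X))\rangle_n$.

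$(3)\Rightarrow(1)$: Call a bimodule map $f$ a {\it ghost} if $\Hom^*(\mathcal E,f)=0$. Equivalently, $P\otimes^{\bf L}_Rf\otimes^{\bf L}_RQ$ is zero on cohomology for all perfect $P$ and $Q$. Every right module $V$ is a filtered colimit of perfect ones. So $V\otimes^{\bf L}_Rf$ is a phantom map in $\D(R^{\rm op})$, that is, it vanishes on all maps from compact objects.

Since the compact objects form a countable category, the composite of two phantom maps is zero ([N], [Bel, Section 11]). Thus $V\otimes^{\bf L}_R(f'f)=0$ for composable ghosts $f$ and $f'$. By the adjunction
$$\Hom(X,\Hom_k(V,V'))\cong\Hom_{\D(R^{\rm op})}(V\otimes^{\bf L}_RX,V'),$$
we get $\Hom^*(f'f,\mathcal H)=0$. By (3) and the dual ghost lemma, any composite of $2n$ ghosts is zero.

Put $X_0=R$. By countability there are triangles $E_i\to X_i\to X_{i+1}$ with $E_i\in\mathcal E$, such that $X_i\to X_{i+1}$ is a ghost. Since $R\to X_{2n}$ is zero, $R$ is a summand of its fibre. This fibre lies in $\langle\mathcal E\rangle_{2n}$.
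\end{proof}

\subsection{Proof of Theorem \ref{nec}}
Regard $\mathcal T$ as a full dg subcategory of the complexes of projective modules. Let $R$ be the opposite of its full dg subcategory on a set of representatives of the compact objects. By [Ke], the restricted Yoneda functor is a quasi-equivalence $\mathcal T\to\D(R)$. We may replace $R$ by a countable cofibrant model, mapping to $\mathcal T$ by a dg functor $F:R^{\rm op}\to\mathcal T$.

A bimodule $X$ is a dg functor from $R^{\rm op}$ to left $R$-modules. By the quasi-equivalence, it is quasi-isomorphic to $\Hom_\Lambda(F-,G-)$ for a dg functor $G:R^{\rm op}\to\mathcal T$ ([To1]).

Let $\mathfrak r$ be the radical of $\Lambda$, with $\mathfrak r^\ell=0$. Filter this bimodule by the $\Hom_\Lambda(F,\mathfrak r^iG)$. Since the values of $F$ are degreewise projective, the factors are
$$\Hom_{\Lambda/\mathfrak r}(F/\mathfrak rF,\ \mathfrak r^iG/\mathfrak r^{i+1}G).$$
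As $\Lambda/\mathfrak r$ is separable, $\Hom_{\Lambda/\mathfrak r}$ is naturally a summand of $\Hom_k$. Thus $X\in\langle\mathcal H\rangle_\ell$, and Lemma \ref{diag} applies. \hfill$\square$

\section{\bf Gluing along countable bimodules}

In this section $k$ is a finitely generated extension of $\Q$. We remove the finiteness hypothesis from Lemma \ref{glue}(2).

\begin{thm}\label{gluing}
If $\C_1$ and $\C_2$ are embeddable, and $\Phi:\C_1\to\C_2$ is a countable functor, then $\Gl(\Phi)$ is embeddable.
\end{thm}

\begin{defn}
Let $T$ be a finite algebra. An object $X\in\D(T)$ is {\it rigidifiable} if $X\cong\Psi G(k)$, for a good embedding $G:\D(k)\to\D(T')$ with $T'$ a finite algebra, and a finite functor $\Psi:\D(T')\to\D(T)$.
\end{defn}

Finite functors preserve rigidifiable objects. By Lemma \ref{good}(2), the external tensor product of two rigidifiable objects is rigidifiable.

\begin{prop}\label{rigid}
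Every countable complex over a finite algebra is rigidifiable.
\end{prop}

\subsection{Lemmas for Proposition \ref{rigid}}
A category is {\it direct} if its non-identity morphisms raise some integer-valued function on objects.

\begin{lem}\label{perm}
Let $J$ be a finite direct category, and $Y$ a functor from $J$ to countable sets. Then the linearization $k[Y]\in\D(J)$ is rigidifiable.
\end{lem}

\begin{proof}
{\bf Step 1.} We reduce to a poset. Let $J'$ be the poset of nondegenerate simplices of the nerve of $J$, and $\pi:J'\to J$ the last vertex functor. The fibre $\pi^{-1}(j)$ has an initial object. Its inclusion in the comma category $\pi/j$ has a left adjoint, which appends $j$ to a simplex not ending in $j$. So this inclusion is homotopy final, and $\pi_!\pi^*\cong\Id$. Thus $k[Y]\cong\pi_!k[Y\pi]$.

As $\pi_!$ is finite, we may assume that $J$ is a poset. As restriction is finite, we may also assume that $J$ has a greatest element, at which $Y$ is a point.

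Let $P=\bigsqcup_jY(j)$ be the poset of elements of $Y$, and $p:P\to J$ the projection. Then $k[Y]\cong p_!\underline k$, where $\underline k$ is the constant diagram. Since $P$ has a greatest element, the constant diagram functor $\D(k)\to\D(P)$ is fully faithful. It has a left adjoint, so it is an elementary embedding.

\vskip5pt

{\bf Step 2.} Let $\Sigma=\Z\cup\{*\}$ be the poset whose only strict relations are $n<*$. Let $I=\{0<1\}$, and let $q:\Sigma\to I$ send $\Z$ to $0$ and $*$ to $1$. Then $\D(\Sigma)$ is the gluing along $\bigoplus:\mathcal V\to\D(k)$, and $q_!(V,z)=(\bigoplus V_n\to z)$.

Put $\Gamma'=\left(\begin{smallmatrix}\Gamma&0\\ \omega&k\end{smallmatrix}\right)$. By Lemmas \ref{weyl} and \ref{glue}(1), $(V,z)\mapsto(KV,z)$ is a good embedding $\D(\Sigma)\to\D(\Gamma')$. The functor $q_!$ is its composite with the finite functor $(x,z)\mapsto(\omega\otimes^{\bf L}_\Gamma x\to z)$. Take the tensor power indexed by the set $J$. We see that $(q^J)_!:\D(\Sigma^J)\to\D(I^J)$ is a good embedding followed by a finite functor.

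\vskip5pt

{\bf Step 3.} Label the elements of $P$ by distinct integers. For $y\in Y(j)$ and $i\in J$, let $s(y)_i$ be the label of the image of $y$ in $Y(i)$ if $i\ge j$, and $*$ otherwise. Then $s:P\to\Sigma^J$ is an order embedding. So $s_!$ is an elementary embedding.

Let $u:J\to I^J$ be the order embedding for which $u(j)_i=0$ if and only if $i\ge j$. Then $up=q^Js$, and therefore
$$k[Y]\cong u^*u_!p_!\underline k\cong u^*(q^J)_!\,s_!\underline k.$$
Since $u^*$ is finite, the assertion follows from Steps 1 and 2.
\end{proof}

\begin{lem}\label{bounded}
Every bounded countable complex over a finite algebra $T$ is rigidifiable.
\end{lem}

\begin{proof}
A bounded complex is a module over the tensor product of $T$ with a finite algebra, and totalization is a finite functor. So it suffices to treat a countable module $X$.

\vskip5pt

{\bf Step 1.} Consider the abelian category of all functors, not necessarily additive, from countable $T$-modules to $T\Mod$. By Yoneda's lemma, the functors $P_r:X\mapsto T\otimes k[X^r]$ are projective. Moreover, a map $P_r\to P_s$ is uniquely a finite sum $\sum t_\alpha\otimes[\alpha]$. Here $t_\alpha\in T$ acts by right multiplication, and $\alpha$ is a matrix over $T$, acting as a map of sets $X^r\to X^s$. Call a functor {\it pseudo-coherent} if it has a resolution by finite sums of the $P_r$.

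We claim that $X\mapsto X$ is pseudo-coherent. The Breen--Deligne theorem [Sc, Theorem 4.5] gives a functorial resolution of an abelian group $X$, each of whose terms is a finite sum of groups $\Z[X^r]$. Tensoring it with the flat $\Z$-module $T$ shows that $X\mapsto T\otimes_\Q X$ is pseudo-coherent.

Since $k$ is a finitely generated field, $k\otimes_\Q k$ is noetherian, and hence so is $T\otimes_\Q T^{\rm op}$. Choose a resolution of $T$ by finitely generated free modules over this ring. It splits as a complex of right $T$-modules. So applying $-\otimes_TX$ gives a functorial resolution of $X$ by finite sums of copies of $T\otimes_\Q X$. Projective resolutions of the terms of a resolution can be assembled into one projective resolution, with finite direct sums along the diagonals (Wall's construction [W]). This proves the claim.

\vskip5pt

{\bf Step 2.} Let $C_\bullet(X)\to X$ be such a resolution, with $C_i=\bigoplus_{a\in S_i}P_{r_a}$ and each $S_i$ finite. Let $d\ge{\rm gl.dim}\,T$. The image $Z$ of $C_{d+1}(X)\to C_d(X)$ is projective. It is the sum of the images of the modules $Te\otimes[y]$, where $a\in S_{d+1}$, $y\in X^{r_a}$, and $e$ runs through a complete set of primitive orthogonal idempotents.

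Each of these modules has simple or zero image in $Z/{\rm rad}\,Z$. Choose a maximal subfamily with independent nonzero images. This gives subsets $Y_{a,e}\subseteq X^{r_a}$ such that $\bigoplus Te\otimes k[Y_{a,e}]\to Z$ is a projective cover, hence an isomorphism. So $X$ is quasi-isomorphic to
$$\bigoplus\nolimits_{a,e}Te\otimes k[Y_{a,e}]\longrightarrow C_d(X)\longrightarrow\cdots\longrightarrow C_0(X).\eqno(*)$$

{\bf Step 3.} Let the objects of $J$ be the indices of the displayed summands in $(*)$, namely the pairs $(a,e)$ and the elements of $S_d,\dots,S_0$. Let its non-identity morphisms be the matrices occurring in the components of the differentials, and their composites. Then $J$ is a finite direct category. The sets $Y_{a,e}$ and $X^{r_a}$ form a functor $Y$ on $J$.

By the uniqueness in Step 1, the square of the differential vanishes already as a formal sum of matrices with coefficients in $T$. So the same formulas define a bounded complex $\Psi$ of finitely generated projective $T\otimes kJ^{\rm op}$-modules, and $(*)$ is $\Psi\otimes_{kJ}k[Y]$. Now apply Lemma \ref{perm}.
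\end{proof}

\subsection{Proof of Proposition \ref{rigid}}
Let $X$ be a complex of countable $T$-modules, with cycles $Z^n$. Let $\mathcal Q$ be the zigzag poset with $v_n<w_n>v_{n+1}$ for $n\in\Z$. Define $\widetilde X\in\D(\mathcal Q)\otimes\D(T)$ by
$$\widetilde X(v_n)=Z^n[-n],\qquad \widetilde X(w_n)=(X^n\to Z^{n+1})\ \mbox{ in degrees } n,\ n+1,$$
with the two inclusions as structure maps. The exact sequence
$$0\to\bigoplus\widetilde X(v_n)\to\bigoplus\widetilde X(w_n)\to X\to0$$
shows that the derived colimit of $\widetilde X$ is $X$.

Let $t:\mathcal V\to\mathcal V$ be given by $(tV)_n=V_{n+1}$. Then $\D(\mathcal Q)=\Gl(\Id\oplus t)$. The autoequivalence $(V_n)\mapsto(V_n[n])$, applied in both components, identifies this with $\Gl(\Id\oplus t[-1])$. By Lemmas \ref{weyl} and \ref{glue}, we get a good embedding
$$G:\ \D(\mathcal Q)\cong\Gl(\Id\oplus t[-1])\longrightarrow\Gl(\Id\oplus(\tau^*)^{-1}[-1])\longrightarrow\D(T'),$$
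with $T'$ a finite algebra. The first equivalence moves all values of $\widetilde X$ into degrees $0$ and $1$. The other two functors are given on the components by tensor products with bounded complexes. Hence $X'=(G\otimes1)\widetilde X\in\D(T'\otimes T)$ is bounded and countable. By Lemma \ref{bounded}, $X'$ is rigidifiable.

Since $\mathcal Q$ is contractible, the constant diagram functor $\D(k)\to\D(\mathcal Q)$ is an elementary embedding, with retraction $\colim$. Let $\rho$ be the retraction of $G$, and write $\colim\circ\,\rho=\Omega\otimes^{\bf L}_{T'}-$. By Lemma \ref{good}(3), $\Omega\in\D(T'^{\rm op})$ is rigidifiable. Finally, $X\cong\Omega\otimes^{\bf L}_{T'}X'$ is the image of $\Omega\otimes X'$ under a finite functor. \hfill$\square$

\subsection{Proof of Theorem \ref{gluing}}
Choose good embeddings $G_i:\C_i\to\D(T_i)$, and let $\rho_1$ be the retraction of $G_1$. By Lemmas \ref{good}(1) and \ref{glue}(1), we may replace $\Phi$ by $G_2\Phi\rho_1$. Thus $\Phi$ is given by a countable $X\in\D(T_2\otimes T_1^{\rm op})$.

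By Proposition \ref{rigid}, $X\cong\Psi\otimes^{\bf L}_{T'}G(k)$. Here $G:\D(k)\to\D(T')$ is good, and $\Psi$ is a bounded complex of finite-dimensional $T_2\otimes T_1^{\rm op}\otimes T'^{\rm op}$-modules. So $\Phi$ is the good embedding $G\otimes1:\D(T_1)\to\D(T'\otimes T_1)$, followed by the finite functor given by $\Psi$. The assertion follows from the two parts of Lemma \ref{glue}. \hfill$\square$

\section{\bf Embeddings and categorical resolutions}

\begin{thm}\label{embed}
Assume that ${\rm tr.deg}(k/\Q)<\infty$. For a countable dg category $R$ the following are equivalent.

$(1)$ \ $R$ has a finite diagonal.

$(2)$ \ $\D(R)$ is embeddable.

$(3)$ \ There is a fully faithful dg functor $\Perf R\to\Perf S$, with $S$ a smooth dg algebra.
\end{thm}

\subsection{Lemmas for Theorem \ref{embed}}
In these two lemmas $k$ is finitely generated. The first makes $\D(R)$ a retract of an embeddable category. The second turns the retract into a subcategory, by a mapping telescope.

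\begin{lem}\label{retract}
Assume that $R$ has a finite diagonal. Then there are an embeddable category $\C$, a countable functor $F:\D(R)\to\C$, and a functor $r:\C\to\D(R)$ preserving compact objects, such that $rF\cong\Id$.
\end{lem}

\begin{proof}
Let $\mathfrak F$ be the class of bimodules which, as endofunctors of $\D(R)$, have the form $rF$ with $\C$, $F$ and $r$ as stated. It is closed under shifts, and under $\Theta\mapsto\Theta^{(\mathbb N)}$. It contains every $\bigoplus_{i\in\Z}Q_i\otimes P_i\in\mathcal E$: take
$$\C=\mathcal V,\qquad Fy=(P_i\otimes^{\bf L}_Ry)_i,\qquad rV=\bigoplus Q_i\otimes V_i.$$

We show that $\mathfrak F$ is closed under cones. Let $\alpha:r_1F_1\to r_2F_2$ be a natural transformation. Let $r_{1*}$ be the right adjoint of $r_1$, and put $\Phi=r_{1*}r_2:\C_2\to\C_1$. This functor is countable. So $\C=\Gl(\Phi)$ is embeddable, by Theorem \ref{gluing}.

Rotating triangles, we write the objects of $\C$ as maps $c_1\to\Phi c_2$, that is, as maps $r_1c_1\to r_2c_2$. Then $\alpha$ defines a countable functor $F:\D(R)\to\C$. Put $r(c_1,c_2)=\Cone(r_1c_1\to r_2c_2)$. Then $rF\cong\Cone\alpha$. In this notation the compact generators of $\C$ are $(c_1,0)$ and $(0,c_2)$, with $c_i$ compact. So $r$ preserves compact objects.

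A summand of $\Theta$ is the cone of an endomorphism of $\Theta^{(\mathbb N)}$. Hence $\mathfrak F$ is thick. By Lemma \ref{diag} it contains $\Id$.
\end{proof}

\begin{lem}\label{telescope}
If $\C$, $F$ and $r$ are as in Lemma {\rm\ref{retract}}, then $\D(R)$ is embeddable.
\end{lem}

\begin{proof}
The category $\C'=\prod_\Z\C=\C\otimes\mathcal V$ is embeddable. Define $e:\C'\to\C'$ and $\lambda:\C'\to\D(R)$ by
$$(ec)_{n+1}=Frc_n,\qquad \lambda c=\bigoplus\nolimits_nrc_n.$$
The isomorphism $rF\cong\Id$ identifies $\lambda e$ with $\lambda$. By Theorem \ref{gluing}, $\mathcal G=\Gl(\Id\oplus e)$ is embeddable. Its objects are pairs $(x,z)$ with maps $a:x\to z$ and $b:ex\to z$. Define
$$L:\mathcal G\longrightarrow\D(R),\qquad L(x,z,a,b)=\Cone(\lambda a-\lambda b:\lambda x\to\lambda z).$$
This sends the compact generators $(x,x\oplus ex,1)$ and $(0,z,0)$ to $\lambda x$ and $\lambda z$, which are compact. So $L$ has a right adjoint $L_*$. It suffices to show that $L_*$ is fully faithful.

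Let $r_*$ be the right adjoint of $r$, with counit $\varepsilon$. Let $\gamma:F\to r_*$ be adjoint to $rF\cong\Id$, and put $s=r\gamma:\Id\to rr_*$. Then $\varepsilon s=1$.

By the formula for morphisms in $\mathcal G$, both components of $L_*y$ are the constant sequence $(r_*y)_n$. Its map $a$ is the identity, and each component of $b$ is $\gamma\circ F\varepsilon:Frr_*y\to r_*y$. Therefore $LL_*y$ is the homotopy colimit of
$$\cdots\stackrel{s\varepsilon}\longrightarrow rr_*y\stackrel{s\varepsilon}\longrightarrow rr_*y\stackrel{s\varepsilon}\longrightarrow\cdots,$$
and the counit $LL_*y\to y$ is induced by $\varepsilon$. Since $\varepsilon s=1$, it is an isomorphism.
\end{proof}

\subsection{Proof of Theorem \ref{embed}}
$(1)\Rightarrow(2)$: If $k$ is finitely generated, this follows from Lemmas \ref{retract} and \ref{telescope}.

In general, $k$ is the union of finite extensions $k_0\subseteq k_1\subseteq\cdots$ of a finitely generated field $k_0$. The bimodule $U\otimes_kV$ is the colimit of the $U\otimes_{k_n}V$. By separability, each of these is a summand of $U\otimes_{k_0}V$. So $U\otimes_kV$ lies in the thick subcategory generated by $U^{(\mathbb N)}\otimes_{k_0}V$. Thus $R$ has a finite diagonal over $k_0$, and $\D(R)$ is embeddable over $k_0$. By Lemma \ref{good}(2), $\D(R\otimes_{k_0}k)$ is embeddable over $k$.

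Now $R$ is the localization of $R\otimes_{k_0}k$ at a sequence of central idempotents. So the restriction $\D(R)\to\D(R\otimes_{k_0}k)$ is an elementary embedding.

\vskip5pt

$(2)\Rightarrow(3)$: Let $\C\to\D(T)$ be a good embedding. We claim that there are a smashing localization $\D(T)\to\mathcal S$ and a fully faithful functor $\C\to\mathcal S$ preserving compact objects.

We use induction on the number of elementary factors. Assume that $\C'\subseteq\mathcal S$ is as claimed, and let $\C\to\C'$ be elementary. If it preserves compact objects, we compose. Otherwise it has a left adjoint, which identifies $\C$ with $\C'/\mathcal K$ for a smashing subcategory $\mathcal K$. Both inclusions $\mathcal K\subseteq\C'\subseteq\mathcal S$ have coproduct-preserving right adjoints. So $\mathcal K$ is smashing in $\mathcal S$. The functor $\C'/\mathcal K\to\mathcal S/\mathcal K$ is fully faithful and preserves compact generators. This proves the claim.

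Now $\mathcal S\cong\D(S)$, where $S$ is the endomorphism dg algebra of the image of $T$, and $S\cong S\otimes^{\bf L}_TT\otimes^{\bf L}_TS$. Since $T$ is smooth, so is $S$.

\vskip5pt

$(3)\Rightarrow(1)$: The bimodule $S$ lies in the thick subcategory generated by $S\otimes S$. Restriction to $R$ on both sides sends $S$ to $R$, and sends $S\otimes S$ to an external product. \hfill$\square$

\section{\bf Abelian model structures on Morita algebras}

\begin{thm}\label{main}
Under the assumptions of Theorem {\rm\ref{in1}}, its conditions $(1)$--$(4)$ are equivalent. The implication $(3)\Rightarrow(2)$ holds over any field of characteristic zero, for any compactly generated $\mathcal T$.
\end{thm}

\subsection{From derived categories to stable categories}

\begin{prop}\label{stable}
For each finite algebra $T$, there is a finite-dimensional self-injective Morita algebra $\Lambda=\left(\begin{smallmatrix}A&N\\ M&B\end{smallmatrix}\right)$ with $M\otimes_AN=0=N\otimes_BM$, and a fully faithful triangle functor $\D(T)\to\Lambda\StMod$ which preserves coproducts.
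\end{prop}

\begin{proof}
Put $C=T\otimes\Gamma$. Let $\widehat C$ be its repetitive category, and $\hat\nu$ the shift of $\widehat C$. By Happel's theorem ([Ha]; see [KrL] for arbitrary modules), $\widehat C\StMod\cong\D(C)$. With a suitable choice of direction, $\hat\nu$ acts as $\nu_C[1]$.

The automorphism $1\otimes\tau$ of $C$ extends to $\widehat C$ and commutes with $\hat\nu$. Put
$$g=\hat\nu^4(1\otimes\tau),\qquad \Lambda=\widehat C/\langle g\rangle.$$
Then $\Lambda$ is a finite-dimensional self-injective algebra.

The four copies of $C$ give orthogonal idempotents $f_0,\dots,f_3$ with sum $1$. They can be numbered so that $f_j\Lambda f_i=0$ unless $j\equiv i$ or $i+1\pmod 4$. The idempotent $f_0+f_1$ presents $\Lambda$ as a Morita ring, with $M=f_2\Lambda f_1$ and $N=f_0\Lambda f_3$. Since $f_1f_0=0=f_3f_2$, we have $M\otimes_AN=0=N\otimes_BM$.

Let $\Pi:\widehat C\Mod\to\Lambda\Mod$ be the push-down functor, and $\Pi_*$ its right adjoint, the pull-up. Both are exact and preserve coproducts and projective modules. Also $\Pi_*\Pi\cong\bigoplus_{m\in\Z}g^m$. So the adjunction descends to the stable categories, and for $X,Y\in\D(C)$ one has
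$$\underline{\Hom}_\Lambda(\Pi X,\Pi Y)\cong\Hom_{\D(C)}\Big(X,\ \bigoplus\nolimits_m g^mY\Big).$$

Take $X=x\otimes\Delta_0$ and $Y=y\otimes\Delta_0$, with $x,y\in\D(T)$. We have $\nu_C=\nu_T\otimes\nu_\Gamma$. So by Lemma \ref{weyl}(2), $g^mY\cong y_m\otimes\Delta_{\pm m}$ for some $y_m\in\D(T)$, with $y_0=y$. The functor $1\otimes K$ is fully faithful. Hence the right hand side above is $\Hom_{\D(T)}(x,y)$. Thus $x\mapsto\Pi(x\otimes\Delta_0)$ is the required functor.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
$(2)\Rightarrow(1)$ is clear from Subsection \ref{hovey}, and $(4)\Rightarrow(3)$ follows from Theorem \ref{embed}.

\vskip5pt

$(1)\Rightarrow(4)$: The stable category of a Frobenius category is the homotopy category of its acyclic complexes of projective-injective objects. So $\mathcal T$ is a full triangulated subcategory of ${\rm K}({\rm Proj}\,\Lambda)$ or of ${\rm K}({\rm Inj}\,\Lambda)$. These two are equivalent by the Nakayama functor. Since $k$ is countable, Theorem \ref{nec} applies.

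\vskip5pt

$(3)\Rightarrow(2)$: By Proposition \ref{stable}, we may regard $\mathcal T$ as a localizing subcategory of $\Lambda\StMod$. By Brown representability its inclusion has a right adjoint. So $\mathcal T$ is the left orthogonal of its right orthogonal.

Let $\C$ be the class of modules lying in $\mathcal T$. Let $\mathcal W$ be the class of modules $Y$ with $\underline{\Hom}_\Lambda(\mathcal T,Y)=0$. Since $\Ext^1_\Lambda(X,Y)\cong\underline{\Hom}_\Lambda(X[-1],Y)$, the pair $(\C,\mathcal W)$ is a cotorsion pair. Moreover $\mathcal W=\mathcal S^\perp$, where $\mathcal S$ is a set of modules representing the compact objects of $\mathcal T$. So the pair is complete, by [ET].

The class $\mathcal W$ is thick, and $\C\cap\mathcal W$ is the class of projective modules. Therefore $(\C,\Lambda\Mod,\mathcal W)$ is a cofibrantly generated projective model. Its homotopy category is the stable category of $\C$, which is $\mathcal T$. \hfill$\square$

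\section{\bf Realizations}

\subsection{Categories which occur}

\begin{cor}\label{real}
Let $k$ be any field of characteristic zero. Conditions $(2)$ and $(3)$ of Theorem {\rm\ref{in1}} hold for the following categories.

$(1)$ \ $\D({\rm Qcoh}\,X)$, where $X$ is a separated $k$-scheme of finite type.

$(2)$ \ $\D(R)$, where $R$ is a finite-dimensional algebra, or a smooth proper dg algebra.

$(3)$ \ $\D(kG)$, where $G$ is a countable group of finite cohomological dimension over $\Q$.
\end{cor}

\begin{proof}
Each of these is $\D(R_0\otimes_{k_0}k)$, where $k_0$ is a finitely generated subfield, and $\D(R_0)$ is a category of the same kind over $k_0$. For smooth proper dg algebras this is [To2].

In each case $R_0$ is countable and has a finite diagonal. For schemes, [KL] gives condition (3) of Theorem \ref{embed}. A finite-dimensional algebra is filtered by simple bimodules, which are summands of external products of simple modules. A smooth dg algebra has a finite diagonal by definition. Finally, $\Q G$ has finite projective dimension as a bimodule.

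By Theorem \ref{embed} and Lemma \ref{good}(2), $\D(R_0\otimes_{k_0}k)$ is embeddable. Now apply the last assertion of Theorem \ref{main}.
\end{proof}

The embeddings into $\D(T)$ cannot be chosen to preserve compact objects in general. For an elliptic curve $X$, such an embedding would make $\Perf X$ an admissible subcategory of $\Perf T$. Then $H^1(X,\mathcal O_X)$ would be a summand of the Hochschild homology ${\rm HH}_{-1}(T)=0$.

\subsection{Categories which do not occur}

\begin{exm}\label{field}
Let $k$ be countable and $F=k(x_1,x_2,\dots)$. Then $\D(F)$ does not satisfy condition (1) of Theorem \ref{in1}.

Otherwise $\D(F)\cong\D(R)$, with $R$ as in Theorem \ref{nec}. The image of $F$ is a compact generator with cohomology of endomorphisms $F$, in degree zero. So $R$ is Morita equivalent to $F$, and $F$ has a finite diagonal. Every $U\otimes V$ is a sum of shifts of free $F\otimes F$-modules. Apply the ghost lemma to the connecting maps of a free resolution. It shows that $F$ has finite projective dimension over $F\otimes F$. But ${\rm Tor}_n^{F\otimes F}(F,F)=\Omega^n_{F/k}\neq0$ for all $n$.
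\end{exm}

\begin{exm}\label{trdeg}
Let $t_1,t_2,\ldots\in k$ be algebraically independent over $\Q$. Put
$$R_i=k\langle a,b\rangle/(a^2,\ b^2,\ ab-t_iba),$$
and let $R$ be the disjoint union of the $R_i$. The radical filtration, of length three, shows that $R$ has a finite diagonal. We claim that $\D(R)$ is not a full subcategory of ${\rm K}({\rm Proj}\,\Lambda)$ for any finite-dimensional algebra $\Lambda$. So it does not satisfy condition (1) of Theorem \ref{in1}.

Suppose that it is. The algebra $\Lambda$ is defined over a finitely generated subfield $k_0$. Choose $i$ and a $k_0$-derivation $\partial$ of $k$ with $\partial t_i=1$. Extend $\partial$ to $\Lambda$. Let $(X,d)$ be the complex corresponding to the module $R_i$.

Each projective module $X^n$ has an additive endomorphism $\nabla$ with $\nabla(\lambda x)=\partial(\lambda)x+\lambda\nabla x$. The commutator $[\nabla,d]$ is a $\Lambda$-linear chain map $X\to X[1]$. It is null-homotopic, since $\Hom(X,X[1])=0$. So we may modify $\nabla$ to commute with $d$. Then $[\nabla,-]$ induces a derivation $\theta$ of $R_i$ which extends $\partial$.

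The relations $a^2=0=b^2$ force $\theta a\in ka+kba$ and $\theta b\in kb+kba$. It follows that $0=\theta(ab-t_iba)=-ba$, a contradiction.
\end{exm}

\end{document}
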